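\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Cusps in degree sixteen]{The maximal number of cusps on a plane curve of degree sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal number of ordinary cusps on a complex plane curve of degree $16$ is $72$. Varchenko's spectral bound excludes a larger number, and we attain this bound with an explicit irreducible curve defined over $\mathbb{Q}$. The curve is a Kummer pullback of an octic with $15$ cusps and three doubly inflectional tangents. We obtain the octic from a symmetric matrix of binary cubics whose determinant and principal $2\times 2$ minors are cubes. We also show that curves of degree $16$ with $72$ cusps as their only singularities are projectively rigid, and that each of them is the branch curve of at least thirteen triple planes.
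\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

How many cusps can a plane curve of given degree have? The question goes back at least to Lefschetz \cite{Lef} and to Zariski \cite{Zar}, who showed that the Pl\"ucker formulas do not answer it. Denote by $k(d)$ the maximal number of ordinary cusps on a reduced complex plane curve of degree $d$. Upper bounds for $k(d)$ come from the semicontinuity of the spectrum, due to Varchenko \cite{Var}, and from logarithmic Miyaoka--Yau inequalities, for which we refer to Langer \cite{Lan}. Lower bounds require constructions, such as those of Ivinskis \cite{Ivi}, Hirano \cite{Hir} and Calabri--Paccagnan--Stagnaro \cite{CPS}.

The two kinds of bounds are known to meet only in a few small degrees. The survey of Greuel and Shustin \cite{GS} compares them for $3\le d\le 12$, where the upper bounds are
\[
1,\ 3,\ 5,\ 9,\ 10,\ 15,\ 21,\ 26,\ 31,\ 40 .
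\]

Here we solve the problem in degree $16$, where, as far as we know, it was open. The spectral bound reads $k(16)\le 72$. Curves of degree $16$ depend on $152-8=144$ moduli and each cusp imposes two conditions, so a curve attaining the bound has no parameter to spare. We show that such a curve exists.

\begin{thm}\label{thm:main}
We have $k(16)=72$. More precisely, let $A,B,C,D$ be the quadratic forms in $X_0,X_1,X_2$ with the following coefficients.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $X_0^2$ & $X_1^2$ & $X_2^2$ & $X_1X_2$ & $X_0X_2$ & $X_0X_1$\\
\hline
$A$ & $-1$ & $-9$ & $-17$ & $154$ & $-430$ & $-6$\\
\hline
$B$ & $-6$ & $-6$ & $-14$ & $228$ & $-108$ & $-20$\\
\hline
$C$ & $3$ & $3$ & $-5$ & $322$ & $-14$ & $74$\\
\hline
$D$ & $9$ & $17$ & $1$ & $430$ & $6$ & $-154$\\
\hline
\end{tabular}
\end{center}
Put $\Delta:=(AD-BC)^2-4(AC-B^2)(BD-C^2)$. Then
\[
\Gamma_{16}:=\{\Delta(x_0^2,x_1^2,x_2^2)=0\}\subset\PP^2
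\]
is an irreducible curve of degree $16$ with $72$ ordinary cusps and no other singular point.
\end{thm}

The next statement describes the extremal curves and their deformations.

\begin{thm}\label{thm:second}
Let $\Gamma$ be a plane curve of degree $16$ whose singularities are exactly $72$ ordinary cusps.
\begin{enumerate}[i)]
\item The curve $\Gamma$ is projectively rigid. Up to projectivities there are finitely many such curves.
\item The group $\pi_1(\PP^2\setminus\Gamma)$ surjects onto $(\ZZ/3)^3\rtimes\ZZ/2$, where $\ZZ/2$ acts by $-1$. In particular $\Gamma$ is the branch curve of at least thirteen distinct non-Galois triple covers of $\PP^2$.
\item For all $\delta,\kappa\ge0$ with $\delta+\kappa\le72$, the curve $\Gamma$ deforms to an irreducible curve of degree $16$ whose singularities are exactly $\delta$ nodes and $\kappa$ ordinary cusps.
\end{enumerate}
\end{thm}

Together, the two theorems show that an irreducible curve of degree $16$ with $\kappa$ ordinary cusps as its only singularities exists if and only if $0\le\kappa\le72$.

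Creating cusps by pulling a curve back along a Kummer cover branched over some of its tangent lines is a known method, see \cite{Hir}, \cite{CPS} and, for triple points, the recent paper of Orevkov \cite{Ore}. Octics with $15$ cusps are also known, see \cite{GS}. Applied to such an octic and three ordinary inflectional tangents, the method gives $66$ cusps in degree $16$. To reach $72$, each of the three lines has to be inflectional at two points. Our contribution is the construction of an octic with three such lines. The upper bound in Theorem~\ref{thm:main} is Varchenko's, and Theorem~\ref{thm:second} is obtained by known techniques, which are credited where they are used.

Section~\ref{sec:curves} collects the facts on cuspidal curves that we need. In Section~\ref{sec:lattice} we look at the lattice spanned by the exceptional curves over the cusps in the double plane. It shows that an extremal curve has to be the branch curve of a triple plane, and it proves Theorem~\ref{thm:second}.

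In Section~\ref{sec:triple} we consider triple planes which are also conic bundles. These are given by symmetric $3\times3$ matrices of binary cubics, and the conditions on the octic become conditions on the minors. We solve them in Section~\ref{sec:matrix} by writing down the adjugate matrix first. In Section~\ref{sec:proof} we check that the solution is not degenerate, which proves Theorem~\ref{thm:main}. All computations can be done by hand, and the two longer ones are in Appendix~\ref{app}.

\section{Cuspidal plane curves}\label{sec:curves}
This section recalls two results: one bounds the number of cusps and the other controls deformations. We work over $\mathbb{C}$.

\begin{dfn}
A \emph{cusp} is a curve singularity analytically isomorphic to $x^2+y^3=0$. A surface singularity is \emph{of type $A_2$} if it is analytically isomorphic to $z^2+x^2+y^3=0$.
\end{dfn}

A reduced plane curve whose only singularities are cusps is irreducible, since two components would meet at a point with at least two branches.

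\subsection{The spectral bound}
We normalize the spectrum so that the spectral numbers of $x^m+y^n$ are the numbers $i/m+j/n$ with $0<i<m$ and $0<j<n$. The spectrum of a cusp is thus $\{5/6,\,7/6\}$.

\begin{thm}[\cite{Var}, see also {\cite[\S14.3]{AGV}}]\label{thm:var}
Let $\Gamma$ be a reduced plane curve of degree $d$ and let $I$ be an open interval of length one. The number of spectral numbers in $I$, summed over all singular points of $\Gamma$, is at most the number of spectral numbers of $x^d+y^d$ in $I$.
\end{thm}

\begin{corol}\label{cor:upper}
We have $k(16)\le72$.
\end{corol}
\begin{proof}
The interval $I=(13/16,\,29/16)$ contains both spectral numbers of a cusp. Among the $225$ pairs $(i,j)$ with $1\le i,j\le15$, there are $78$ with $i+j\le13$ and $3$ with $i+j\ge29$. Hence $2k(16)\le225-78-3=144$.
\end{proof}

\subsection{Deformations}
Let $\Gamma=\{f=0\}$ be a reduced curve of degree $d$, and let $Z\subset\PP^2$ be the scheme defined by the partial derivatives $f_0,f_1,f_2$. A \emph{relation of degree $r$} is a triple of forms $g_i$ of degree $r$ with $\sum g_if_i=0$.

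\begin{thm}\label{thm:dimca}
With this notation the following hold.
\begin{enumerate}[i)]
\item \textup{(\cite[Theorem 1]{Dim})} For $0\le m\le 2d-5$, the cokernel of $H^0(\mathcal{O}_{\PP^2}(m))\to H^0(\mathcal{O}_Z(m))$ has the same dimension as the space of relations of degree $2d-5-m$ modulo the Koszul relations.
\item \textup{(\cite[Theorem 2.1]{DS})} If all singularities of $\Gamma$ are cusps, then there is no nonzero relation of degree $r<\frac56d-2$.
\end{enumerate}
\end{thm}

\begin{corol}\label{cor:versal}
Let $\Gamma$ be a curve of degree $16$ whose only singularities are cusps. Then the map from the germ of $|\mathcal{O}_{\PP^2}(16)|$ at $\Gamma$ to the product of the semiuniversal deformation spaces of the cusps is a submersion.
\end{corol}
\begin{proof}
The differential of this map is induced by $H^0(\mathcal{O}_{\PP^2}(16))\to H^0(\mathcal{O}_Z(16))$. It is surjective by Theorem~\ref{thm:dimca}, because $2\cdot16-5-16=11<34/3$.
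\end{proof}

\section{The lattice of the cusps}\label{sec:lattice}
Throughout this section $\Gamma$ is a curve of degree $16$ whose singularities are exactly $72$ cusps. We show that the lattice of its cusps is too large to be primitive in the cohomology of the double plane, and then prove Theorem~\ref{thm:second}. The argument uses Nikulin's discriminant groups \cite{Nik}. It was applied to cusps by Barth \cite{Bar} and to dihedral covers of the plane by Tokunaga \cite{Tok}.

Let $S$ be the double cover of $\PP^2$ branched along $\Gamma$. It has $72$ points of type $A_2$. By simultaneous resolution \cite{Bri}, its minimal resolution $\hat S$ is diffeomorphic to a double plane branched along a smooth curve of degree $16$. So $\hat S$ is simply connected, and $L:=H^2(\hat S,\ZZ)$ is unimodular of rank $212$. The exceptional curves span a sublattice $R\simeq A_2(-1)^{\oplus72}$, and we denote its saturation in $L$ by $\overline R$.

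\begin{prop}\label{prop:glue}
We have $\overline R/R\simeq(\ZZ/3)^n$ with $n\ge3$.
\end{prop}
\begin{proof}
The group $H:=\overline R/R$ is an isotropic subspace of $R^*/R\simeq(\ZZ/3)^{72}$, say of dimension $n$. The discriminant group of $\overline R$ is $H^\perp/H\simeq(\ZZ/3)^{72-2n}$. Since $L$ is unimodular, this is also the discriminant group of $R^\perp$, which has rank $68$. The pullback of a line lies in $R^\perp$ and has square $2$, so the Gram matrix of $R^\perp$ is nonzero modulo $3$. Therefore $72-2n\le67$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
i) By Corollary~\ref{cor:versal}, the curves of degree $16$ whose singularities are exactly $72$ cusps form a smooth variety of dimension $152-144=8$. Each of them has geometric genus $105-72=33$, hence a finite stabilizer in $\mathrm{PGL}_3$. So every orbit is open, and there are finitely many orbits.

ii) Let $E\subset\hat S$ be the exceptional locus and put $S^\circ:=\hat S\setminus E$. Since $H^3(\hat S,\ZZ)=0$, we have
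\[
H_1(S^\circ,\ZZ)\simeq H^3(\hat S,E;\ZZ)\simeq\operatorname{coker}(L\to R^*)=R^*/\overline R^{\,*}\simeq(\ZZ/3)^n .
\]
The covering involution exchanges the two exceptional curves over each cusp. It therefore acts by $-1$ on $R^*/R$, and hence on $H_1(S^\circ,\ZZ)$. It follows that the maximal abelian cover of $S^\circ$ is Galois over $\PP^2\setminus\Sing(\Gamma)$ with group $(\ZZ/3)^n\rtimes\ZZ/2$, and it is unramified outside $\Gamma$.

By Proposition~\ref{prop:glue} this group has $(\ZZ/3)^3\rtimes\ZZ/2$ as a quotient. The thirteen subgroups of index three in $(\ZZ/3)^3$ give thirteen Galois covers with group $\mathfrak S_3$. Each of these is the Galois closure of a triple cover branched along $\Gamma$.

iii) By Corollary~\ref{cor:versal} we can keep $\kappa$ cusps, deform $\delta$ cusps to nodes and smooth the others. A sufficiently small deformation has no further singular points and is still irreducible.
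\end{proof}

\section{Triple planes and conic bundles}\label{sec:triple}
In view of the previous section, we look for our curve among the discriminants of binary cubics. Here we set up the general construction, which will then be applied to one particular matrix.

\subsection{Discriminants}
Let
\begin{equation}\label{eq:F}
F=Aa^3+3Ba^2b+3Cab^2+Db^3
\end{equation}
be a binary cubic whose coefficients are holomorphic functions on a complex manifold $W$. Up to a constant, its discriminant is
\begin{equation}\label{eq:disc}
\Delta=(AD-BC)^2-4(AC-B^2)(BD-C^2).
\end{equation}
In $\PP^1\times W$ we consider
\[
Y:=\{F=0\},\qquad T:=\{F_{aa}=F_{ab}=F_{bb}=0\}.
\]
We write $F(x)$ for the cubic at a point $x\in W$. The point $x$ lies in the image of $T$ exactly when $F(x)$ is a cube, possibly zero. In that case the three brackets in \eqref{eq:disc} vanish at $x$, so $\Delta$ vanishes to order at least two.

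\begin{lemma}\label{lem:local}
Suppose that $F(x)$ is nonzero and has a multiple root $t\in\PP^1$.
\begin{enumerate}[i)]
\item If $t$ has multiplicity two, the germ of $Y$ at $(t,x)$ is isomorphic over $W$ to $z^2=\Delta$.
\item If $t$ has multiplicity three, $\dim W=2$, and $(t,x)$ is a reduced isolated point of $T$, then $Y$ is smooth at $(t,x)$ and $\{\Delta=0\}$ has a cusp at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an affine coordinate $z$ on $\PP^1$ such that $\infty$ is not a root of $F(x)$, and divide $F$ by its leading coefficient.

In case i), $F$ factors near $x$ into a linear and a quadratic polynomial whose resultant is a unit. So $\Delta$ is a unit times the discriminant of the quadratic factor. It remains to complete the square and to absorb a square root of the unit into $z$.

In case ii), a translation brings $F$ to the form $z^3+uz+v$. Then $\Delta$ is a unit times $4u^3+27v^2$, and $T$ is defined by $z=u=v=0$. The hypothesis on $T$ says that $u,v$ are local coordinates on $W$, and both claims follow.
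\end{proof}

\subsection{Octics with fifteen cusps}
Let $Q=(Q_{ij})_{0\le i,j\le2}$ be a symmetric matrix of binary cubics in $a,b$, and put
\[
F:=\sum_{i,j}Q_{ij}(a,b)\,X_iX_j .
\]
This has the shape \eqref{eq:F}, where $A,B,C,D$ are quadratic forms on $\PP^2$. The surface $Y\subset\PP^1\times\PP^2$ is fibred in conics over $\PP^1$, and $\Delta$ has degree $8$.

\begin{prop}\label{prop:octic}
Assume the following.
\begin{enumerate}[i)]
\item The determinant of $Q$ is a nonzero constant times $p^3$, where $p$ is a cubic with distinct roots, and $Q$ has rank two at these roots.
\item The set $T$ is finite and has at least twelve points.
\end{enumerate}
Then the singularities of the octic $\Gamma_8:=\{\Delta=0\}$ are exactly $15$ cusps. Twelve of them form the image of $T$. The other three are the kernels of $Q$ at the roots of $p$.
\end{prop}
\begin{proof}
The scheme $T$ is a finite intersection of three divisors of bidegree $(1,2)$, so it has length $3\cdot2^2=12$. By ii) it consists of twelve reduced points. The finiteness of $T$ also shows that $F(x)\ne0$ for every $x\in\PP^2$. In particular, over each point of $\Gamma_8$ there is exactly one multiple root. By Lemma~\ref{lem:local} ii), the surface $Y$ is smooth along $T$, and the image of $T$ consists of twelve cusps of $\Gamma_8$.

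At every other point of $\Gamma_8$, Lemma~\ref{lem:local} i) applies. A singular point of $Y$ is necessarily a multiple root. So the remaining singular points of $\Gamma_8$ correspond bijectively to the singular points of $Y$, and cusps correspond to points of type $A_2$.

A singular point $(t,x)$ of $Y$ satisfies $Q(t)x=0$, so $t$ is a root of $p$ and $x$ is the kernel of $Q(t)$. Let $s$ be a local parameter at such a root. By i), the form $Q$ is equivalent over $\mathbb{C}\{s\}$ to the diagonal form $(1,1,s^3)$. So $Y$ has a point of type $A_2$ at $(t,x)$.
\end{proof}

\subsection{The Kummer pullback}
It remains to pass from degree $8$ to degree $16$.

\begin{lemma}\label{lem:kummer}
Let $\Gamma_8=\{\Delta=0\}$ be an octic whose singularities are exactly $15$ cusps. Suppose that $\Gamma_8$ contains no vertex of the coordinate triangle, and that it meets each coordinate line in four smooth points with multiplicities $3,3,1,1$. Then the singularities of the curve $\{\Delta(x_0^2,x_1^2,x_2^2)=0\}$ are exactly $72$ cusps.
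\end{lemma}
\begin{proof}
The map $X_i=x_i^2$ is \'etale of degree four over the complement of the coordinate triangle. Over this open set we therefore find $60$ cusps and no other singular point.

Over a point of the triangle which is not a vertex, the map is $(y,s)\mapsto(y^2,s)$ in local coordinates, and the point has two preimages. A branch transverse to the coordinate line pulls back to a smooth branch. A smooth branch with contact of order three pulls back to $y^2=s^3\cdot(\text{unit})$, which is a cusp. The six triple contacts thus give twelve more cusps.
\end{proof}

\begin{rmk}\label{rmk:strategy}
The preimage in $Y$ of the line $X_0=0$ is the curve
\[
Q_{11}X_1^2+2Q_{12}X_1X_2+Q_{22}X_2^2=0 .
\]
By Lemma~\ref{lem:local} i), triple contacts of the line with $\Gamma_8$ come from cusps of this curve, and hence from triple roots of $Q_{11}Q_{22}-Q_{12}^2$. So we want the determinant and the three principal $2\times2$ minors of $Q$ to be cubes.
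\end{rmk}

\section{A matrix whose principal minors are cubes}\label{sec:matrix}
We now construct the matrix asked for in Remark~\ref{rmk:strategy}. It is easier to find its adjugate. This should be a symmetric matrix of sextics which has cubes on the diagonal and has rank one modulo $p^3$.

From now on indices are taken modulo $3$. Put $a_0:=a$, $a_1:=b$, $a_2:=-a-b$ and
\[
p:=a^3+2a^2b-ab^2-b^3 .
\]
The cubic $p$ is invariant under the substitution $a_i\mapsto a_{i+1}$. It has no rational root, so it is irreducible over $\mathbb{Q}$. In particular its roots are distinct, and no $a_i$ vanishes at any of them. Define
\[
q_i:=a_{i+2}(a_{i+2}-a_{i+1}),\qquad t_i:=a_i^6-\tfrac32a_i^3p+\tfrac38p^2,\qquad
M:=\begin{pmatrix}q_0^3&t_2&t_1\\ t_2&q_1^3&t_0\\ t_1&t_0&q_2^3\end{pmatrix}.
\]

\begin{lemma}\label{lem:identities}
For every $i$ we have
\begin{align}
q_{i+1}q_{i+2}&=a_i(a_i^3-p),\label{eq:id1}\\
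a_i^2q_i&=a_{i+1}^2a_{i+2}^2-a_{i+2}\,p,\label{eq:id2}\\
64\,(q_{i+1}^3q_{i+2}^3-t_i^2)&=p^3(8a_i^3-9p).\label{eq:id3}
\end{align}
\end{lemma}
\begin{proof}
By symmetry, one value of $i$ suffices for each identity. We have $q_1=a(2a+b)$ and $q_2=b(b-a)$. Hence $q_1q_2=a(-2a^2b+ab^2+b^3)$, which is \eqref{eq:id1} for $i=0$. Next, $p=a(a+b)^2-b^2(2a+b)$, and multiplying by $a$ gives \eqref{eq:id2} for $i=1$. Finally, \eqref{eq:id3} follows from \eqref{eq:id1} and the polynomial identity
\[
e(e-p)^3-\left(e^2-\tfrac32ep+\tfrac38p^2\right)^2=\tfrac1{64}\,p^3(8e-9p)
\]
with $e=a_i^3$.
\end{proof}

\begin{rmk}
Up to scaling, the last identity is the classical formula for $c_4^3-c_6^2$ on the Weierstrass family of elliptic curves with a point of order three.
\end{rmk}

\begin{prop}\label{prop:M}
All $2\times2$ minors of $M$ are divisible by $p^3$, and $\det M=-\frac{361}{256}\,p^6$. At a root of $p$ all entries of $M$ are nonzero.
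\end{prop}
\begin{proof}
We work in an affine chart near a root of $p$. Put $s_i:=a_i^2(1-p/a_i^3)^{1/2}$, where the square root is given by the binomial series. The $s_i$ are units. Expanding $(1-p/a_i^3)^{3/2}$ to second order gives
\[
s_i^3\equiv t_i \pmod{p^3}.
\]
By \eqref{eq:id1} we have $s_i^2=q_{i+1}q_{i+2}$, so $s_iq_i=\pm s_{i+1}s_{i+2}$. Reducing modulo $p$ and using \eqref{eq:id2}, we see that the sign is $+$. Therefore
\[
M_{ij}\equiv(s_0s_1s_2)^3\,s_i^{-3}s_j^{-3}\pmod{p^3}\qquad\text{for all }i,j.
\]
So $M$ is congruent modulo $p^3$ to a matrix of rank one whose entries are units. By multilinearity, its $2\times2$ minors are divisible by $p^3$ and its determinant is divisible by $p^6$.

As $\det M$ has degree $18$, it is a constant multiple of $p^6$. At $(a,b)=(0,1)$ we have $p=-1$ and
\[
M=\frac18\begin{pmatrix}64&-1&23\\-1&0&3\\23&3&8\end{pmatrix},
\]
whose determinant is $-722/512=-361/256$.
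\end{proof}

\begin{dfn}\label{def:Q}
We set $Q:=64\,p^{-3}\adj(M)$. By Proposition~\ref{prop:M} this is a symmetric matrix of binary cubics.
\end{dfn}

The diagonal entries of $Q$ are given by \eqref{eq:id3}, and the others are computed in Appendix~\ref{app:g}:
\begin{equation}\label{eq:Q}
\begin{gathered}
Q_{ii}=8a_i^3-9p,\qquad Q_{i+1,i+2}=g(a_i,a_{i+1}),\\
g(a,b):=77a^3+342a^2b+483ab^2+215b^3 .
\end{gathered}
\end{equation}
Writing $F=\sum Q_{ij}X_iX_j$ in the form \eqref{eq:F} gives the quadratic forms $A,B,C,D$ of Theorem~\ref{thm:main}.

The polynomial $F$ is invariant under the simultaneous substitution $a_i\mapsto a_{i+1}$, $X_i\mapsto X_{i+1}$. This substitution acts on $(a,b)$ with determinant one, so $\Delta$ is invariant under cyclic permutations of the $X_i$.

\begin{corol}\label{cor:Q}
We have
\[
\det Q=4\cdot19^4\,p^3,\qquad \adj(Q)=-76^2\,M .
\]
At a root of $p$ the matrix $Q$ has rank two, and its kernel lies on no coordinate line.
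\end{corol}
\begin{proof}
The two formulas follow from $\det(\adj M)=(\det M)^2$ and $\adj(\adj M)=(\det M)M$. At a root of $p$ we have $\det Q=0$ and $\adj(Q)\ne0$, so $Q$ has rank two. Its kernel is spanned by any column of $M$, and all entries of $M$ are nonzero there.
\end{proof}

\section{The curve with 72 cusps}\label{sec:proof}
In this section $F$, $\Delta$, $Y$ and $T$ are those attached to the matrix of Definition~\ref{def:Q}. We verify the remaining hypotheses of Proposition~\ref{prop:octic} and Lemma~\ref{lem:kummer}.

\subsection{The coordinate lines}
By cyclic symmetry it is enough to consider the line $X_0=0$.

\begin{prop}\label{prop:line}
We have
\[
\Delta(0,X_1,X_2)=361\,(X_1-X_2)^3(X_1+3X_2)^3\,(X_2^2+90X_1X_2-27X_1^2).
\]
The roots have multiplicities $3,3,1,1$, and none of them is a vertex of the coordinate triangle. The image of $T$ does not meet the line $X_0=0$.
\end{prop}
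\begin{proof}
Let $Y_0$ be the preimage of the line in $Y$. By Corollary~\ref{cor:Q}, the binary form $Q_{11}X_1^2+2Q_{12}X_1X_2+Q_{22}X_2^2$ defining $Y_0$ has discriminant
\[
Q_{12}^2-Q_{11}Q_{22}=76^2\,q_0^3=76^2\,(a+b)^3(a+2b)^3 .
\]
At $(a,b)=(1,-1)$ the form is $(X_1+3X_2)^2$, and at $(a,b)=(-2,1)$ it is $-(X_1-X_2)^2$. Completing the square shows that $Y_0$ has a cusp over each of the points $(0:3:-1)$ and $(0:1:1)$. The table of Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:notcubes}
F(0,3,-1)=-16(a+b)^2(35a+71b),\qquad F(0,1,1)=16(a+2b)^2(8a+7b).
\end{equation}
So Lemma~\ref{lem:local} i) applies with $W$ equal to the line, and $\Delta(0,X_1,X_2)$ vanishes to order three at both points.

The remaining quadratic factor is determined by the three values
\[
\Delta(0,1,0)=\Delta(0,0,1)=-27\cdot361,\qquad \Delta(0,1,-1)=256\cdot29\cdot361 .
\]
The resulting quadric $X_2^2+90X_1X_2-27X_1^2$ has discriminant $8208=12^2\cdot57$. Its roots are therefore distinct and irrational, which gives the second claim.

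A point of the line lying in the image of $T$ would be a multiple root of $\Delta(0,X_1,X_2)$ at which $F$ is a cube. By \eqref{eq:notcubes} there is no such point.
\end{proof}

\subsection{The twelve triple roots}
To study $T$ we diagonalize the cyclic symmetry. Let $\omega$ be a primitive third root of unity, and put
\[
\epsilon:=5+3\omega,\qquad \alpha:=-383-309\,\omega,\qquad \beta:=1+9\omega .
\]
We have $\epsilon\bar\epsilon=19$ and $\epsilon^2=16+21\omega$. Introduce coordinates $(\xi,\eta)$ and $(w,U,V)$ by
\[
a_i=\omega^i\xi+\omega^{-i}\eta,\qquad X_i=w+\omega^i\frac{U}{2\epsilon}+\omega^{-i}\frac{V}{2\bar\epsilon}.
\]
As shown in Appendix~\ref{app:eigen}, we then have $F=3\,(A'\xi^3+3B'\xi^2\eta+3C'\xi\eta^2+D'\eta^3)$ with
\begin{equation}\label{eq:eigen}
\begin{aligned}
A'&=\epsilon\,UV+\alpha w^2, &\qquad B'&=4(U^2-\beta Vw),\\
D'&=\bar\epsilon\,UV+\bar\alpha w^2, &\qquad C'&=4(V^2-\bar\beta Uw).
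\end{aligned}
\end{equation}

\begin{prop}\label{prop:T}
The set $T$ is finite and has at least twelve points.
\end{prop}
\begin{proof}
The image of $T$ in $\PP^2$ is closed and misses a line by Proposition~\ref{prop:line}, so it is finite. To see that $T$ is finite, it remains to check that $F(x)\ne0$ for all $x$. The number $\epsilon\bar\alpha=-1297+396\,\omega$ is not real, so $A'=D'=0$ forces $w=0$. Then $B'=C'=0$ forces $U=V=0$, which is impossible.

We now exhibit twelve points of $\PP^2$ at which $F$ is a cube. In the coordinates $(X_0,X_1,X_2)$, the table of Theorem~\ref{thm:main} gives
\[
F(12,-1,27)=-76^2\,(3a+b)^3,\qquad F(1,-27,64)=-76^2\,(4a+5b)^3 .
\]
The cyclic permutations of these two points are six distinct real points.

Next, let $r$ be any of the three solutions of $r^3=\epsilon^2$, and consider the point
\[
w=1,\qquad U=\omega^2r^2,\qquad V=(3+4\omega)\,r .
\]
At this point $UV=79+36\,\omega$, and
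\begin{align*}
U^2&=(-21-5\omega)\,r, & \beta V&=(-33-5\omega)\,r,\\
V^2&=(-7+8\omega)\,r^2, & \bar\beta U&=(-1+8\omega)\,r^2 .
\end{align*}
Hence $(A',B',C',D')=(-96,\ 48r,\ -24r^2,\ 12r^3)$, that is,
\[
F=36\,(r\eta-2\xi)^3 .
\]
The three choices of $r$ give three distinct points. Since $F$ has real coefficients in the original coordinates, it is also a cube at their complex conjugates. Finally, the function
\[
\frac{UV}{w^2}=76\,\frac{X_0^2+X_1^2+X_2^2-X_0X_1-X_1X_2-X_0X_2}{(X_0+X_1+X_2)^2}
\]
has real coefficients and takes the non-real value $79+36\,\omega$ at the three points. So these points, their three conjugates and the six real points are all distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:Q} and Proposition~\ref{prop:T} give the hypotheses of Proposition~\ref{prop:octic}. So the singularities of $\Gamma_8=\{\Delta=0\}$ are exactly $15$ cusps.

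None of these cusps lies on a coordinate line. For the three kernels this is Corollary~\ref{cor:Q}. For the image of $T$ it follows from Proposition~\ref{prop:line} and the cyclic symmetry. The same proposition shows that $\Gamma_8$ avoids the vertices of the coordinate triangle and meets each coordinate line with multiplicities $3,3,1,1$.

By Lemma~\ref{lem:kummer}, the singularities of $\Gamma_{16}$ are exactly $72$ cusps. In particular $\Gamma_{16}$ is reduced and irreducible. Thus $k(16)\ge72$, and Corollary~\ref{cor:upper} gives equality.
\end{proof}

\appendix
\section{Two computations}\label{app}

\subsection{The off-diagonal entries of $Q$}\label{app:g}
By definition $Q_{12}=64\,(t_1t_2-t_0q_0^3)/p^3$. We know from Proposition~\ref{prop:M} that this is a binary cubic, so four values determine it.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
$(a,b)$ & $p$ & $q_0$ & $8t_0$ & $8t_1$ & $8t_2$ & $Q_{12}$\\
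\hline
$(1,0)$ & $1$ & $1$ & $-1$ & $3$ & $23$ & $77$\\
\hline
$(0,1)$ & $-1$ & $2$ & $3$ & $23$ & $-1$ & $215$\\
\hline
$(1,-1)$ & $-1$ & $0$ & $23$ & $-1$ & $3$ & $3$\\
\hline
$(1,1)$ & $1$ & $6$ & $-1$ & $-1$ & $611$ & $1117$\\
\hline
\end{tabular}
\end{center}
These are the values of the cubic $g$ in \eqref{eq:Q}. Applying the substitution $a_i\mapsto a_{i+1}$ gives
\begin{align*}
Q_{02}&=-215a^3-162a^2b-21ab^2+3b^3,\\
Q_{01}&=-3a^3-30a^2b+111ab^2-77b^3 .
\end{align*}

\subsection{The change of coordinates}\label{app:eigen}
Put $u=U/(2\epsilon)$ and $v=V/(2\bar\epsilon)$. The cyclic substitution fixes $w$, multiplies $\xi$ and $u$ by $\omega$, and multiplies $\eta$ and $v$ by $\omega^2$. Hence $F$ is three times the invariant part of
\[
(8a^3-9p)\,X_0^2+2g(a,b)\,X_1X_2 .
\]
Substituting $a=\xi+\eta$ and $b=\omega\xi+\omega^2\eta$, we find
\begin{align*}
p&=(1+3\omega)\,\xi^3+(1+3\bar\omega)\,\eta^3,\\
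g&=\gamma\,\xi^3+3\lambda\,\xi^2\eta+3\bar\lambda\,\xi\eta^2+\bar\gamma\,\eta^3,
\end{align*}
with $\gamma=-191-141\,\omega$ and $\lambda=124+168\,\omega$. Moreover
\begin{align*}
X_0^2&=(w^2+2uv)+(u^2+2vw)+(v^2+2uw),\\
X_1X_2&=(w^2-uv)+(u^2-vw)+(v^2-uw).
\end{align*}
Collecting the invariant terms gives
\begin{align*}
A'&=(-1-27\omega)(w^2+2uv)+2\gamma\,(w^2-uv)=\alpha w^2+76\,\epsilon\,uv,\\
B'&=8(u^2+2vw)+2\lambda\,(u^2-vw)=16\,\epsilon^2u^2-8\,\bar\epsilon\beta\,vw,
\end{align*}
where we used $\bar\epsilon\beta=29+42\,\omega$. The forms $D'$ and $C'$ are obtained from $A'$ and $B'$ by conjugating the coefficients and exchanging $u$ with $v$. Since $UV=76\,uv$, this is \eqref{eq:eigen}.

\end{document}
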